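# Estimation with Random Linear Mixing: State Evolution for All Iterations and All Matrix Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** State evolution (SE) predicts the behavior of belief propagation (BP) when a random vector is observed through a random matrix and a componentwise channel. Rangan proved this prediction for relaxed BP at a fixed iteration in the large sparse limit. Under an explicit stability condition, we show that it holds simultaneously at all iterations for standard BP, relaxed BP and generalized approximate message passing (GAMP). The result covers bounded priors, smooth channels, and random matrices ranging from arbitrarily slowly growing degree to full density. An example shows that the stability condition cannot be dropped, and a simple gain correction makes it unnecessary for almost every measurement ratio. For Gaussian matrices, we also prove that GAMP converges geometrically in finite dimension, and that both forms of BP remain forever within $O(n^{-1/2})$ of it.

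## I. Introduction

Let $x\in\mathbb R^n$ have i.i.d. components, let $z=Ax$ for a known matrix $A\in\mathbb R^{m\times n}$, and let each $y_i$ be drawn independently from a channel $p(y_i|z_i)$. The linear mixing estimation problem is to recover $x$ from $y$ and $A$.

Montanari and Tse [2] and Guo and Wang [3] showed that, for large sparse matrices, BP for this problem obeys a scalar recursion called state evolution. Rangan [1, Theorem 1(a),(b)] proved the same for relaxed BP with a general channel. In that theorem the iteration number $t$ is fixed first. The dimension $n$ then tends to infinity, and only afterwards does the degree $d$. The messages therefore never travel around a cycle of the graph.

Dense matrices were later treated by replacing BP with approximate message passing (AMP) [4]–[6] and its generalization GAMP [7], [8]. For these matrices the minimum mean-squared error is also known [9]. At fixed $t$, SE for AMP is universal over large classes of entry distributions [10], [11], and it holds for sparse matrices of at least logarithmic degree [12].

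Less is known when $t$ grows. The analysis in [13] allows $t=o(\log n/\log\log n)$. Polynomially many iterations have been reached for Gaussian matrices in particular problems, including sparse and robust regression [14] and phase retrieval [15].

This paper removes the restriction on $t$, together with the order of limits in $n$ and $d$:

- *All iterations:* The supremum over $t\ge1$ of the error in the SE prediction tends to zero.
- *All densities:* The degree may diverge at any rate up to full density. The result applies to standard and relaxed BP as well as to GAMP.
- *Convergence in finite dimension:* For Gaussian matrices, GAMP converges to an exact fixed point at a geometric rate independent of $n$. This part includes compressed sensing with a Gauss-Bernoulli prior and Gaussian noise.
- *The stability condition:* These conclusions require that the SE map have slope less than one at its limit and that a $3\times3$ matrix be stable. We show that the slope condition alone is insufficient for relaxed BP, but is sufficient for a stabilized form of GAMP.

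The closest earlier result is due to Celentano, Fan and Mei [16]. For $\mathbb Z_2$-synchronization with Gaussian noise, they prove that AMP is stable in a possibly very small neighborhood of its fixed point, and that it converges from its actual initialization when the signal is strong enough. Local convexity of a free energy gives convergence of a different algorithm, natural gradient descent, in that model and in the linear model [16]–[18]. Our proof uses no free energy. A rigorous derivation of AMP from standard BP on a dense graph was recently given in [19] for $\ell_2$ minimization. The idea that AMP may be unstable in directions that SE does not track appears, non-rigorously, in [20].

Several tools are borrowed. We use Bolthausen's conditioning method [5], [6], in a form close to [14], [15], and the comparison of Gaussian matrices with free operators from [21]. Splitting a free operator into creation and annihilation parts is the device behind Haagerup's inequality [22]. The link between empirical Onsager terms and Stein's lemma is exploited in [23]. Passing from dense to sparse matrices by the Lindeberg method follows [24]; see also [25].

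### A. Organization

Section II describes the priors and channels. Sections III and IV recall the algorithms, and Section V states the results. The proofs are in the appendices.

For vectors of either length $n$ or $m$, we write
$$\langle u\rangle=\frac1m\sum_iu_i,\qquad u^*v=\frac1m\sum_iu_iv_i,\qquad \|u\|^2=u^*u .$$
Functions act on vectors componentwise. A variable used as a subscript of a function denotes a partial derivative.

## II. Priors, Channels and Examples

We absorb the known scale factors $s_j$ of [1] into $x$. The pairs $(x_j,s_j)$ are thus i.i.d., and $x_j$ has prior $p_X(\cdot|s_j)$.

**Assumption 1.** $\mathbf E\,\mathrm{var}(x|s)>0$, and one of the following holds.

- **(B)** The variable $x$ is bounded. The channel has a positive density with respect to a fixed measure. This density is smooth in $z$, and $|\partial_z^kp(y|z)|\le C_k\,p(y|z)$ for every $k$.
- **(W)** The channel adds Gaussian noise of positive variance. Either $x$ is bounded, or $x$ is Gauss-Bernoulli and $s$ is constant.

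*Channels.* Case (B) includes the logistic channel, additive logistic, Student or Cauchy noise, and finite quantizers with Gaussian dither and random symbol errors. No log-concavity is required. Uniform noise is not covered.

*Priors.* Case (B) includes all finite constellations and all bounded sparse priors.

## III. Review of Standard Belief Propagation

Standard BP starts from the beliefs $\nu_{i\leftarrow j}(1)=p_X(\cdot|s_j)$. With independent $X_l\sim\nu_{i\leftarrow l}(t)$, it computes
$$L_{i\to j}(t,u)=\mathbf E\,p\Big(y_i\,\Big|\,u+\sum_{l\ne j}A_{il}X_l\Big),$$
$$\nu_{i\leftarrow j}(t+1,dx)\propto p_X(dx|s_j)\prod_{l\ne i}L_{l\to j}(t,A_{lj}x).$$
The node quantities $L_i$ and $\nu_j$ are defined in the same way with no index omitted. Let $(\hat x_{i\leftarrow j},v_{i\leftarrow j})$ and $(\hat x_j,v_j)$ be the means and variances of the beliefs. The estimate of $z_i$ and its variance are
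$$p_i=\sum_jA_{ij}\hat x_{i\leftarrow j},\qquad \tau_i=\sum_jA_{ij}^2v_{i\leftarrow j}.\tag{1}$$

## IV. Relaxed Belief Propagation

### A. Scalar Estimation Functions

Let $f(r,\gamma)$ be the mean of the distribution proportional to $p_X(dx|s)e^{rx-\gamma x^2/2}$, with $s$ suppressed in the notation. Its variance is $f_r$. With $B$ a standard Brownian motion, let
$$Z(y,p,\tau)=\mathbf E\,p(y|p+B_\tau),\qquad g=\partial_p\log Z .$$
In the notation of [1], $F_{\rm in}(q,\mu)=f(q/\mu,1/\mu)$, $D_1=-g$ and $D_2=-g_p$.

### B. Algorithm

Relaxed BP starts from the prior means and variances. At iteration $t$ it computes (1), followed by
$$(\hat g_i,w_i)=(g,g_p)(y_i,p_i,\tau_i),$$
$$r_j=\sum_iA_{ij}\hat g_{i\to j},\qquad\hat\gamma_j=-\sum_iA_{ij}^2w_{i\to j},\tag{2}$$
$$(\hat x_j,v_j)(t+1)=(f,f_r)(r_j,\hat\gamma_j).$$
The messages $i\to j$ and $i\leftarrow j$ are given by the same formulas, with the term $(i,j)$ left out of the sums.

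### C. Simplification to GAMP

GAMP [7] keeps only node quantities. It has the same initial means and variances, and $\hat g(0)=0$. Its linear steps are
$$\begin{aligned}\tau(t)&=\langle v(t)\rangle,& p(t)&=A\hat x(t)-\tau(t)\hat g(t-1),\\ \hat\gamma(t)&=-\langle w(t)\rangle,& r(t)&=A^{T}\hat g(t)+\hat\gamma(t)\hat x(t).\end{aligned}\tag{3}$$
Its nonlinear steps are those of relaxed BP, with $\tau_i=\tau$ and $\hat\gamma_j=\hat\gamma$.

## V. Analysis over All Iterations

### A. Modeling Assumptions

**Assumption 2.** $n/m\to\beta\in(0,\infty)$. The matrix $A$ is independent of $(x,s)$. Its entries are independent, with mean zero and variance $1/m$, and
$$\frac1n\sum_{i,j}\mathbf E|A_{ij}|^3\to0 .$$

For example, let each entry equal $\pm d^{-1/2}$ with probability $d/2m$ each, and zero otherwise. The last expression is then $d^{-1/2}$, so every sequence $d(n)\to\infty$ with $d\le m$ is allowed.

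### B. State Evolution and Stability

Put $\rho=\beta\,\mathbf Ex^2$. The *input model* at level $\gamma$ is $r=\gamma x+B_\gamma$. The *output model* at level $\mu$ is $p=B_{\rho-\mu}$, $z=B_\rho$, $y\sim p(\cdot|z)$. In these models, define
$$M(\gamma)=\beta\,\mathbf Ef_r(r,\gamma),\qquad\Gamma(\mu)=\mathbf E\,g(y,p,\mu)^2 .$$
The SE equations are
$$\gamma_0=0,\qquad\mu_t=M(\gamma_{t-1}),\qquad\gamma_t=\Gamma(\mu_t).\tag{4}$$
For a zero-mean prior, $\mu_t$ and $1/\gamma_t$ are the sequences $\mu^z_{\rm hi}(t)$ and $\mu^q_{\rm hi}(t)$ of [1]. By Lemma 1 below, $\gamma_t\uparrow\gamma_*<\infty$ and $\mu_t\downarrow\mu_*>0$.

For a function $\varphi(x,s,r,a)$, let $[\varphi]$ be $\beta$ times its expectation in the input model at level $\gamma_*$, with $a=\gamma_*$. For a function $\varphi(y,p,a)$, let $[\varphi]$ be its expectation in the output model at level $\mu_*$, with $a=\mu_*$. On the output side, $\varphi_z$ means $\partial_z\int\varphi(y,p,a)\,p(dy|z)$.

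The slope of the SE map at its limit is
$$\lambda=M'(\gamma_*)\Gamma'(\mu_*)=[f_r^2]\,[g_p^2].$$

The recursion (4) tracks one number, because the correlation of an estimate with the truth, its power and its reported variance are tied together by Bayes' rule. At finite $n$ these three quantities can drift apart. To describe the drift, define the row vectors
$$R_{\rm in}(\varphi)=\big([x\varphi_r],\tfrac12[\varphi_{rr}],[\varphi_a]\big),\qquad R_{\rm out}(\varphi)=\big([\varphi_{zp}],\tfrac12[\varphi_{pp}],[\varphi_a]\big).$$
With $(F,H,G,K)=(f,f_r,g,-g_p)$, set
$$J_{\rm in}=\begin{pmatrix}R_{\rm in}(xF)\\R_{\rm in}(F^2)\\R_{\rm in}(H)\end{pmatrix},\qquad J_{\rm out}=\begin{pmatrix}R_{\rm out}(G_z)\\R_{\rm out}(G^2)\\R_{\rm out}(K)\end{pmatrix},\qquad J=J_{\rm in}J_{\rm out}.\tag{5}$$
We call $J$ *stable* if its spectral radius is less than one.

When $\gamma_1>0$, we also define *stabilized GAMP*. It keeps (3) and uses the nonlinear steps
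$$(\hat g,w)(t)=(g,g_p)(y,p(t),\mu_t),$$
$$(\hat x,v)(t+1)=\big\{1-\kappa_t(\|\hat g(t)\|^2-\gamma_t)\big\}\,(f,f_r)(r(t),\gamma_t).$$
Here $\kappa_t=\mathbf E(rff_r)/(2\gamma_t\mathbf Ef^2)$ is computed in the input model at level $\gamma_t$.

### C. Uniform Convergence

As in [1], consider the vectors
$$\theta_j^x(t)=(x_j,s_j,\hat x_j(t),v_j(t)),\qquad\theta_i^z(t)=(z_i,p_i(t),\tau_i(t)).$$
Let $\theta^x(t)=(x,s,f,f_r)$ in the input model at level $\gamma_{t-1}$. Let $\theta^z(t)=(z,p,\mu_t)$ in the output model at level $\mu_t$.

**Theorem 1.** *Suppose that Assumptions 1(B) and 2 hold and that $\lambda<1$. Consider either*

- *standard BP, relaxed BP or GAMP, with $J$ stable; or*
- *stabilized GAMP, with $\gamma_1>0$.*

*Then the following limits hold in probability as $n\to\infty$.*

*(a) For all bounded Lipschitz functions $\psi$,*
$$\sup_{t\ge1}\Big|\frac1n\sum_j\psi(\theta^x_j(t))-\mathbf E\psi(\theta^x(t))\Big|\to0,\qquad \sup_{t\ge1}\Big|\frac1m\sum_i\psi(\theta^z_i(t))-\mathbf E\psi(\theta^z(t))\Big|\to0 .$$

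*(b) The squared error satisfies* $\ \sup_{t\ge1}\big|\,\|x-\hat x(t)\|^2-\mu_t\big|\to0$.

*Proof:* See Appendix G.

If the entries of $A$ are i.i.d., exchangeability gives the single-component form used in [1]:
$$\sup_{t\ge1}|\mathbf E\psi(\theta_j^x(t))-\mathbf E\psi(\theta^x(t))|\to0 .$$
Since $d(n)$ may grow arbitrarily slowly, a diagonal argument also gives the iterated limit $\lim_d\limsup_n$, with the supremum over $t$ inside both limits.

### D. Convergence over Iteration

**Theorem 2.** *Let $A$ satisfy Assumption 2 with Gaussian entries. Suppose that either case of Assumption 1 holds and that $\lambda<1$. Consider GAMP with $J$ stable, or stabilized GAMP with $\gamma_1>0$. There are constants $C,c>0$, independent of $n$, such that:*

*(a) The conclusions of Theorem 1 hold, and $\sup_t|\,\|z-p(t)\|^2-\mu_t|\to0$ in probability.*

*(b) With probability tending to one, $\hat x(\infty)=\lim_t\hat x(t)$ exists, and $\|\hat x(t)-\hat x(\infty)\|\le Ce^{-ct}$ for all $t$.*

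*(c) In case (B) with $J$ stable, both standard and relaxed BP satisfy, with probability tending to one,*
$$\sup_{t\ge1}\|\hat x^{\rm BP}(t)-\hat x^{\rm GAMP}(t)\|\le Cn^{-1/2}.$$

*Proof:* See Appendix F.

### E. The Stability Conditions

**Theorem 3.**

*(a) If $\gamma_1>0$, then $\lambda\le1$. If moreover $x=x_0/\sqrt\beta$, with the channel and the law of $(x_0,s)$ fixed, then $\lambda<1$ for Lebesgue-almost every $\beta$.*

*(b) For a fixed prior and channel satisfying (B), $\lambda<1$ and $J$ is stable for all small $\beta$.*

*(c) In case (W), the eigenvalues of $J$ are $0$, $\lambda$ and $\gamma_*^2[f_r^2-\frac12f_{rrr}]$.*

*(d) There is a model satisfying Assumptions 1(B) and 2, with $\lambda=1/2$, in which the conclusion of Theorem 1(a) fails for relaxed BP and for GAMP.*

*Proof:* See Appendix H.

The scaling in (a) holds the power of $z$ fixed. Stabilized GAMP thus follows SE forever at almost every measurement ratio, whether or not the SE fixed point is unique. In the example of (d), the variances depart from their prediction within $O(\log n)$ iterations.

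## VI. Conclusions

Under an explicit stability condition, SE describes the entire trajectory of BP, relaxed BP and GAMP, for sparse and dense matrices alike.

Some limitations remain. Theorem 1 gives no rate in $n$, unlike [13]–[15]. Our matrices are random, whereas [1] allows deterministic locally tree-like ones. Gaussian noise is treated only for the two GAMP algorithms with Gaussian matrices. Nonsmooth channels and the critical case $\lambda=1$ are not treated.

## Appendix A: Preliminary Results

We abbreviate "with probability tending to one" as w.h.p. Terms $o(1)$ tend to zero in probability as $n\to\infty$. Unless indicated by a subscript, constants depend only on the prior, the channel, $\beta$ and the test function.

**Lemma 1.** *Couple the scalar models at different levels through the same Brownian motion.*

*(a) For $\gamma\le\gamma'$, $\ \beta\mathbf E\,xf(r,\gamma)=\beta\mathbf Ef(r,\gamma)f(r',\gamma')=\rho-M(\gamma)$.*

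*(b) For $\mu\ge\mu'$, $\ \mathbf E\,g(y,p,\mu)g(y,p',\mu')=\Gamma(\mu)=-\mathbf Eg_p(y,p,\mu)$. Also, $\mathbf E\varphi_z=\mathbf E\,\varphi(y,p)g(y,p,\mu)$ for square-integrable $\varphi$.*

*(c) $M'=-\beta\mathbf Ef_r^2<0$ and $\Gamma'=-\mathbf Eg_p^2$.*

*Proof:* Given $s$, the observation $r'$ is sufficient for $x$ in the pair $(r,r')$. Hence $f(r,\gamma)=\mathbf E(x|s,r)=\mathbf E(f(r',\gamma')|s,r)$, which proves (a).

For fixed $y$, we have $Z(y,p,\mu)=\mathbf EZ(y,p+B_{\mu-\mu'},\mu')$. Differentiating in $p$ gives
$$g(y,p,\mu)=\mathbf E\big(g(y,p',\mu')\,|\,y,p\big).$$
This proves the first identity of (b). The case $\mu'=0$ proves the last, since $g(y,z,0)=\partial_z\log p(y|z)$. The middle identity follows from $\int Z_{pp}\,dy=0$.

By (a) and a Taylor expansion,
$$M(\gamma)-M(\gamma')=\beta\mathbf E\big(f(r',\gamma')-f(r,\gamma)\big)^2=\beta(\gamma'-\gamma)\mathbf Ef_r^2+o(\gamma'-\gamma).$$
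The same argument with (b) gives $\Gamma'$. ∎

The next result is [21, Theorem 2.1], with the parameter $\sigma_*$ of that paper replaced by its upper bound $v$.

**Lemma 2.** *Let $X=X_0+\sum_l\mathsf g_lX_l$, where the $X_l$ are deterministic self-adjoint $N\times N$ matrices and the $\mathsf g_l$ are i.i.d. standard Gaussian. Let $X_{\rm free}=X_0\otimes1+\sum_lX_l\otimes\mathsf s_l$ for a free semicircular family $(\mathsf s_l)$. Put $\sigma^2=\|\mathbf E(X-X_0)^2\|$, and let $v^2$ be the operator norm of the covariance matrix of the entries of $X$. For every $u\ge0$, with probability at least $1-e^{-u^2}$, every eigenvalue of $X$ lies within*
$$C\big\{(v\sigma)^{1/2}(\log N)^{3/4}+vu\big\}$$
*of the spectrum of $X_{\rm free}$. The constant $C$ is universal.*

## Appendix B: A Common Form for the Algorithms

We count half-iterations by $k$. Odd steps update the input nodes, and even steps update the output nodes. A *state* $\xi=(u,u^-,b,a)$ consists of two vectors and two scalars, with the product norm. Define
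$$h=A_ku-bu^-,\qquad\mathcal T_k\xi=\big(F_k(h,a),\ u,\ \langle\partial_hF_k(h,a)\rangle,\ \langle H_k(h,a)\rangle\big),\tag{6}$$
where $A_k=A$ for even $k$ and $A_k=A^T$ for odd $k$. Both GAMP algorithms have the form $\xi^0=0$, $\xi^k=\mathcal T_k\xi^{k-1}$. The first components of $\xi^{2t-1}$ and $\xi^{2t}$ are $\hat x(t)$ and $\hat g(t)$.

For GAMP, $(F_k,H_k)$ equals $(F,H)=(f,f_r)$ at odd steps and $(G,K)=(g,-g_p)$ at even steps.

For stabilized GAMP, the functions depend on $k$, with $F_1=f(\cdot,0)$. They converge to
$$F=\{1-\kappa_*(a-\gamma_*)\}f(r,\gamma_*),\qquad H=0,\qquad G=g(y,p,\mu_*),\qquad K=G^2,\tag{7}$$
where $\kappa_*=\lim\kappa_t$. The convergence is geometric when $\lambda<1$.

In both cases, write $\mathcal T_{\rm in}$ and $\mathcal T_{\rm out}$ for the limiting maps, and put $\mathcal T=\mathcal T_{\rm in}\circ\mathcal T_{\rm out}$. In both cases $[F_r^2][G_p^2]=\lambda$.

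*Regularity.* In case (B), all derivatives of $f$ are bounded, since they are joint cumulants of bounded variables. All derivatives of $g$ in $(p,\tau)$ are bounded, since $|\partial_p^kZ|\le C_kZ$ and $Z_\tau=Z_{pp}/2$.

In case (W) with noise variance $\mu_w$, we have $g=(y-p)/(\mu_w+\tau)$. For the Gauss-Bernoulli prior, $f$ is linear in $r$ up to a smooth term with Gaussian decay. So, for $a$ near its SE value, $F$, $G$ and their derivatives grow at most linearly, and the derivatives involving $h$ are bounded.

It follows that the maps (6) are Lipschitz on bounded sets of such states when $\|A\|\le C$ and, in case (W), $\|y\|\le C$. The same holds for the vectors and scalars that appear in their Jacobians.

**Lemma 3.** *If $\gamma_1>0$, the matrix (5) formed from the functions (7) has eigenvalues $\lambda,0,0$.*

*Proof:* By Gaussian integration by parts, $J_{\rm in}$ is the Jacobian at $(\gamma_*,\gamma_*,\gamma_*)$ of the map
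$$(\hat c,\hat q,a)\mapsto(c,q,a')=\beta\,\mathbf E(xF,F^2,H),\qquad r=\hat cx+B_{\hat q}.$$
Similarly, $J_{\rm out}$ is the Jacobian at $c=q=\rho-\mu_*$ of the map $(c,q,a')\mapsto(\hat c,\hat q,a)=\mathbf E(G_z,G^2,K)$. Here $(z,p)$ is centered Gaussian with variances $\rho,q$ and covariance $c$. Both points are interior, because $\gamma_*>0$ and $0<\mu_*<\rho$.

The first map satisfies $2c-q\le\rho-M(\hat c^2/\hat q)$, since the conditional mean minimizes squared error. The second satisfies $2\hat c-\hat q\le\Gamma(\rho-c^2/q)$, by Lemma 1(b) applied to $(c/q)p$ and the inequality $2Gg-G^2\le g^2$. Both inequalities are equalities at the fixed point, so the derivatives of their two sides agree there. With $l=(2,-1,0)$, this gives $lJ_{\rm in}=-M'l$ and $lJ_{\rm out}=-\Gamma'l$. Hence $lJ=\lambda l$.

Let $e=(1,2,0)^T$. Since $le=0$ and $K=G^2$, the vector $J_{\rm out}e$ is a multiple of $(1,2,2)^T$. To first order, moving by $\epsilon$ in that direction multiplies $r$ by $1+\epsilon/\gamma_*$ and adds $2\epsilon$ to $a$. It therefore changes $F$ by $\epsilon(rf_r/\gamma_*-2\kappa_*f)$. This change is orthogonal to $f$ by the choice of $\kappa_*$, and so it is also orthogonal to $x$. Thus $Je=0$.

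Finally, the third row of $J$ vanishes. These three facts determine the eigenvalues. ∎

In Appendices C, D, F and G, $J$ denotes the matrix of the algorithm under consideration. By Lemma 3, it is stable in all cases of Theorems 1 and 2.

## Appendix C: Gaussian Conditioning

In this appendix and the next, $A$ is Gaussian. Fix $T$, and reveal the action of $A$ or $A^T$ on
$$x,\ \hat x(1),\ \hat g(1),\ \dots,\ \hat x(T),\ \hat g(T),$$
in this order. Reveal $y$ just after $Ax$. Each vector in the list is then determined by what precedes it.

Apply Gram-Schmidt separately on the input and output sides to obtain unit vectors $\phi_l$. If a vector lies in the preceding span, use any new orthogonal direction. Let $\Pi$ and $\Pi'$ project onto the complements of the input and output directions used so far.

By induction, the conditional law of $\Pi'A\Pi$ is that of $\Pi'\tilde A\Pi$, where $\tilde A$ is an independent copy of $A$. A new input direction $\phi_l$ reveals only $\Pi'A\phi_l$. Adding an independent standard Gaussian vector in the kernel of $\Pi'$ completes it to a vector $\zeta_l$ with i.i.d. $\mathcal N(0,1)$ entries, independent of the past. The added vector has norm $o(1)$. Output directions are treated in the same way.

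Summing the revealed pieces gives
$$A=W+V^*+\Pi'\tilde A\Pi+E,\qquad W=\sum_{l\ \rm input}\zeta_l\phi_l^*,\qquad V=\sum_{l\ \rm output}\zeta_l\phi_l^* .\tag{8}$$
Here $\|E\|=o(1)$ and $z=Wx$. The matrix $\tilde A$ is independent of the revealed $\sigma$-field $\mathcal H$, and all the other matrices on the right are $\mathcal H$-measurable.

On the input side, the rows formed from $(x,s)$ and the $\zeta_l$ are i.i.d. On the output side, the rows formed from $y$ and the $\zeta_l$ are i.i.d. given $x$. The law of large numbers for functions of these rows and of combinations $\sum_lc_l\zeta_l$ holds *uniformly over bounded coefficients* $c$. For the functions used below, this follows from Chebyshev's inequality and a finite net, since their Lipschitz constants grow polynomially. We may therefore use coefficients that depend on the $\zeta_l$.

**Lemma 4.** *For either GAMP algorithm and $t\le T$,*
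$$p(t)=W\hat x(t)+o(1),\qquad r(t)=V\hat g(t)+\gamma_tx+o(1)\tag{9}$$
*in norm. Moreover, $\tau(t)\to\mu_t$, $\hat\gamma(t)\to\gamma_t$, and empirical averages converge to their values in the scalar models. In particular,*
$$\|\hat x(t+1)-\hat x(t)\|^2\to\mu_t-\mu_{t+1},\qquad\|\hat g(t)-\hat g(t-1)\|^2\to\gamma_t-\gamma_{t-1}.\tag{10}$$

*Proof:* We use induction over half-iterations, starting from $r(0)=\hat g(0)=0$.

Suppose the claims hold through $r(t-1)$. The uniform law of large numbers and Lemma 1(a) give $\tau(t)\to\mu_t$ and
$$x^*\hat x(t)\to\rho-\mu_t,\qquad\hat x(t')^*\hat x(t)\to\rho-\mu_{t'}\quad(t'\le t).$$
Stein's lemma, applied to each $\zeta_l^*\hat x(t)$, gives $V^*\hat x(t)=\mu_t\hat g(t-1)+o(1)$. Since $\Pi\hat x(t)=0$, equations (3) and (8) give the first part of (9). The inner products above show that $(z,p(1),\dots,p(t))$ has the covariance of the coupled output models.

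Lemma 1(b) now gives $\hat\gamma(t)\to\gamma_t$ and $\hat g(t')^*\hat g(t)\to\gamma_{t'}$. Together with Stein's lemma, it also gives
$$W^*\hat g(t)=-\gamma_t\hat x(t)+\gamma_tx+o(1).$$
Since $\Pi'\hat g(t)=0$, the second part of (9) follows, with the covariance of the coupled input models. The gain in stabilized GAMP tends to one, so the induction continues for both algorithms. Expanding the squares gives (10). ∎

## Appendix D: Local Contraction

Consider a finite or infinite sequence of states $\chi^0,\chi^1,\dots$. Its *defects* are $d_j=\|\chi^j-\mathcal T_{\rm out}\chi^{j-1}\|$ for odd $j$, and $d_j=\|\chi^j-\mathcal T_{\rm in}\chi^{j-1}\|$ for even $j$. The following lemma is the main step of the paper.

**Lemma 5.** *Suppose that $\lambda<1$ and $J$ is stable. There are constants $C,c,\epsilon_1>0$ and numbers $\delta_T\to0$ such that, for each sufficiently large fixed $T$, the following hold w.h.p.*

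*(a) The map $\mathcal T$ has a fixed point $\xi_*$ within $\delta_T$ of $\xi^{2T-1}$.*

*(b) Let $\chi$ and $\bar\chi$ be any two sequences starting within $\epsilon_1$ of $\xi^{2T-1}$. If $\bar\chi$ has zero defects and $\chi$ has defects $d_j\le\epsilon_1$, then*
$$\|\chi^j-\bar\chi^j\|\le Ce^{-cj}\|\chi^0-\bar\chi^0\|+C\sum_{i=1}^je^{-c(j-i)}d_i .$$

We first bound products of Jacobians in a free model. We then transfer the bound to the random matrix, uniformly over a ball whose radius does not depend on $n$ or $T$.

### A. The Linearized Recursion

Fix a small $\epsilon>0$, and take $T$ large depending on $\epsilon$. Constants below do not depend on $\epsilon$ or $T$.

Write $\hat x=\hat x(T)$ and $\hat g=\hat g(T)$. Outside square brackets, a function symbol now denotes the vector of its values at $(y,W\hat x,\mu_*)$ or at $(x,s,V\hat g+\gamma_Tx,\gamma_*)$. Only finitely many functions occur, and their empirical fourth moments are w.h.p. bounded by a constant. By Lemma 4, w.h.p.,
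$$\|F-\hat x\|+\|G-\hat g\|+\|\hat g(T-1)-\hat g\|\le\epsilon .$$

Let $\xi$ be any state within $\epsilon$ of $\xi^{2T-1}$. Differentiate $\mathcal T_{\rm out}$ at $\xi$ and $\mathcal T_{\rm in}$ at $\mathcal T_{\rm out}\xi$. Up to $O(\epsilon)$ in operator norm, the two Jacobians are given by
$$\begin{aligned}
\dot p_t&=A\dot x_t-[F_r]\dot g_{t-1}-\hat g\,\dot b_t,&\qquad\dot r_t&=A^*\dot g_t-[G_p]\dot x_t-\hat x\,\dot b'_t,\\
\dot g_t&=D_t\dot p_t+G_a\dot a_t,&\dot x_{t+1}&=D'_t\dot r_t+F_a\dot a'_t,\\
\dot b'_t&=G_{pp}^*\dot p_t+[G_{pa}]\dot a_t,&\dot b_{t+1}&=F_{rr}^*\dot r_t+[F_{ra}]\dot a'_t,\\
\dot a'_t&=K_p^*\dot p_t+[K_a]\dot a_t,&\dot a_{t+1}&=H_r^*\dot r_t+[H_a]\dot a'_t .
\end{aligned}\tag{11}$$
Only the diagonal matrices $D_t=\mathrm{diag}(d)$ and $D'_t=\mathrm{diag}(d')$ still depend on $\xi$. They satisfy
$$\|d\|_\infty,\ \|d'\|_\infty\le C,\qquad\|d-G_p\|,\ \|d'-F_r\|\le C\epsilon.\tag{12}$$

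Take any $\ell$ pairs $(D_t,D'_t)$ satisfying (12), and let $\mathcal J_2,\dots,\mathcal J_{2\ell+1}$ be the half-step matrices in (11). On sequences of states $Y=(Y^1,\dots,Y^{2\ell+1})$ with the $\ell^2$ norm, define
$$(\mathcal LY)^1=Y^1,\qquad(\mathcal LY)^k=Y^k-\mathcal J_kY^{k-1}.$$
The matrix $\mathcal L$ is invertible and is an affine function of $\tilde A$.

### B. The Free Model

Let $\mathsf c_{ij}$ be the creation operators on the full Fock space over $\mathbb C^{mn}$. They satisfy $\mathsf c_{ij}^*\mathsf c_{i'j'}=\delta_{ii'}\delta_{jj'}$, and the operators $\mathsf c_{ij}+\mathsf c_{ij}^*$ form a free semicircular family.

Replace $\tilde A_{ij}$ by $(\mathsf c_{ij}+\mathsf c^*_{ij})/\sqrt m$, and tensor all other vectors and matrices with the identity. This turns $\mathcal L$ into an operator $\mathcal L_{\rm free}$, and it turns (8) into
$$\mathbf A=\mathbf W+\mathbf V^*+E,\qquad\mathbf W=W+\Pi'U\Pi,\qquad\mathbf V=V+\Pi U'\Pi',$$
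where $U_{ij}=U'_{ji}=\mathsf c_{ij}/\sqrt m$. For every ordinary matrix $N$,
$$U^*NU=\frac{\mathrm{Tr}\,N}{m}\,I,\tag{13}$$
and likewise for $U'$. In particular, $\|NU\|=o(1)$ when $N$ has bounded rank and norm.

Write $\approx$ for equality up to $O(\sqrt\epsilon)$ in operator norm. On an $\mathcal H$-measurable event of probability tending to one,
$$\mathbf W^*\varphi\approx[\varphi_p]\hat x+[\varphi_z]x,\qquad\mathbf V^*\varphi\approx[\varphi_r]\hat g.\tag{14}$$
On the same event, for bounded $\varphi$ and simultaneously for all $D=\mathrm{diag}(d)$ with $\|d\|_\infty\le C$ and $\|d-\varphi\|\le C\epsilon$,
$$\begin{aligned}\mathbf W^*D\mathbf W&\approx[\varphi]I+[\varphi_{pp}]\hat x\hat x^*+[\varphi_{zp}](\hat xx^*+x\hat x^*)+[\varphi_{zz}]xx^*,\\ \mathbf V^*D\mathbf V&\approx[\varphi]I+[\varphi_{rr}]\hat g\hat g^*.\end{aligned}\tag{15}$$

To prove these relations, note first that (13) gives
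$$\mathbf W^*\varphi=W^*\varphi+o(1),\qquad\mathbf W^*D\mathbf W=W^*DW+\langle d\rangle\Pi+o(1).$$
Next, $\langle(Wu)^4\rangle\le3+o(1)$ uniformly over $\|u\|\le1$. By Cauchy-Schwarz, replacing $d$ by $\varphi$ changes $W^*DW$ by $O(\epsilon)$, with a constant independent of $T$. Finally, apply Stein's lemma once to $\langle\zeta_l\varphi\rangle$ and twice to $\langle\zeta_l\zeta_{l'}\varphi\rangle$. This gives (14), and it gives (15) for $W^*DW$ with $I-\Pi$ in place of $I$. The expectations are those of iteration $T$, which converge to the bracketed values as $T\to\infty$. The argument for $\mathbf V$ is the same.

Hölder's inequality and (12) also give $D_t\varphi\approx G_p\varphi$ and $D'_t\varphi\approx F_r\varphi$, where the products are componentwise.

### C. Stability of the Free Recursion

We claim that, for small $\epsilon$,
$$\|\mathcal L_{\rm free}^{-1}\|\le C_0,\tag{16}$$
with $C_0$ independent of $\ell$, $\epsilon$, $T$ and the diagonal matrices.

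Let $\mathcal L_{\rm free}Y=e$. For two sequences indexed by $t$, write $\simeq$ if their difference has $\ell^2$ norm at most $C(\|e\|+\sqrt\epsilon\|Y\|)$.

Read $(\dot x_t,\dot b_t,\dot a_t)$ from the first, third and fourth components of $Y^{2t-1}$, and read $(\dot g_t,\dot b'_t,\dot a'_t)$ in the same way from $Y^{2t}$. Put $\dot g_0=0$, and define $\dot p_t$ and $\dot r_t$ by the first line of (11), with $\mathbf A$ in place of $A$. The other lines of (11) then hold with $\simeq$, and the initial values are $O(\|e\|)$. The second components of $Y$ repeat $\dot g_{t-1}$ and $\dot x_t$, up to components of $e$.

It suffices to show that every variable is $\simeq0$. This gives $\|Y\|\le C\|e\|+C\sqrt\epsilon\|Y\|$, and hence (16).

*Step 1: Residuals.* Define
$$\eta_t=\dot p_t-\mathbf W\dot x_t,\qquad\eta'_t=\dot r_t-\mathbf V\dot g_t,$$
$$S_t=\mathbf W^*D_t-\hat xG_{pp}^*,\qquad S'_t=\mathbf V^*D'_t-\hat gF_{rr}^* .$$
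Substituting (11) gives
$$\eta_{t+1}\simeq S'_t\eta'_t+\big(\mathbf V^*D'_t\mathbf V-[F_r]I-\hat gF_{rr}^*\mathbf V\big)\dot g_t+\big(\mathbf V^*F_a-[F_{ra}]\hat g\big)\dot a'_t,$$
$$\eta'_t\simeq S_t\eta_t+\big(\mathbf W^*D_t\mathbf W-[G_p]I-\hat xG_{pp}^*\mathbf W\big)\dot x_t+\big(\mathbf W^*G_a-[G_{pa}]\hat x\big)\dot a_t .$$
By (14) and (15), both parentheses in the first line are $\approx0$. Those in the second line are $\approx x([G_{zzp}]x^*+[G_{zpp}]\hat x^*)$ and $\approx[G_{za}]x$.

Put $\vartheta_t=(x^*\dot x_t,\,2\hat x^*\dot x_t,\,\dot a_t)^T$ and $c_t=R_{\rm out}(G_z)\vartheta_t$. We have shown that
$$\eta_{t+1}\simeq S'_t\eta'_t,\qquad\eta'_t\simeq S_t\eta_t+xc_t .\tag{17}$$
Applying (14) to $xF_r$, $FF_r$ and $GG_p$ gives
$$S'_tx\approx0,\qquad S'_t\hat x\approx[F_r^2]\hat g,\qquad S_t\hat g\approx[G_p^2]\hat x+[(GG_p)_z]x.\tag{18}$$
Thus $\eta_{t+1}\simeq N_t\eta_t$, where $N_t=S'_tS_t$.

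By (14) and (15), $S_tS_t^*\approx[G_p^2]I$ plus a bounded combination of the operators $uv^*$ with $u,v\in\{x,\hat x\}$. Similarly, $S'_tS_t'^*\approx[F_r^2]I$ plus a bounded multiple of $\hat g\hat g^*$. Combining these facts with (18), we obtain, for a constant $c'$,
$$N_t\hat g\approx\lambda\hat g,\qquad N_tN_t^*\approx\lambda I+c'\hat g\hat g^* .$$
Let $Q=N_{t+j-1}\cdots N_t$. Expanding $QQ^*$ from the middle with these two relations gives
$$\|Q\|^2\le\lambda^j+Cj\lambda^{j-1}+C_j\sqrt\epsilon .$$
Choose $j$ large and then $\epsilon$ small, so that the right side is at most $1/4$. Products of the $N_t$ then decay geometrically. Young's convolution inequality gives $\eta_t\simeq0$, and so
$$\dot p_t\simeq\mathbf W\dot x_t,\qquad\dot r_t\simeq\mathbf V\dot g_t+xc_t.\tag{19}$$

*Step 2: Correlations and parameters.* Put $\vartheta'_t=(c_t,\,2\hat g^*\dot g_t,\,\dot a'_t)^T$. By (14) and (19),
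$$\varphi_p^*\dot p_t+[\varphi_a]\dot a_t\simeq R_{\rm out}(\varphi)\vartheta_t,\qquad\varphi_r^*\dot r_t+[\varphi_a]\dot a'_t\simeq R_{\rm in}(\varphi)\vartheta'_t .$$
Taking $\varphi=G^2$ and $\varphi=K$ in the first relation gives $\vartheta'_t\simeq J_{\rm out}\vartheta_t$. Taking $\varphi=xF$, $F^2$ and $H$ in the second gives $\vartheta_{t+1}\simeq J_{\rm in}\vartheta'_t$. Since $J$ is stable, Young's inequality gives $\vartheta_t\simeq0$ and $\vartheta'_t\simeq0$.

*Step 3: Norms.* We now have $\dot g_t\simeq D_t\mathbf W\dot x_t$ and $\dot x_{t+1}\simeq D'_t\mathbf V\dot g_t$. Applying (15) to $D_t^2$ and $D_t'^2$ gives
$$\|D_t\mathbf W\dot x_t\|^2\le([G_p^2]+C\sqrt\epsilon)\|\dot x_t\|^2+C\|\vartheta_t\|^2,$$
$$\|D'_t\mathbf V\dot g_t\|^2\le([F_r^2]+C\sqrt\epsilon)\|\dot g_t\|^2+C\|\vartheta'_t\|^2 .$$
The product of the two leading coefficients is $\lambda+O(\sqrt\epsilon)\le(1+\lambda)/2$. Summing over $t$ gives $\dot x_t\simeq0$ and $\dot g_t\simeq0$. The remaining variables are $\simeq0$ by (19) and (11). This proves (16).

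### D. Return to the Random Matrix

Fix $\ell$ with $(2C_0)^2/\sqrt{2\ell+1}\le1/4$.

For a pair satisfying (12), round each coordinate of $d-G_p$ and of $d'-F_r$ toward zero, to a multiple of $\sqrt\epsilon$. This preserves (12) and changes each matrix by at most $\sqrt\epsilon$ in operator norm. It leaves at most $C\epsilon m$ nonzero coordinates. The rounded $\ell$-tuples therefore form an $\mathcal H$-measurable set of cardinality at most $\exp(C_\ell\,m\epsilon\log(1/\epsilon))$.

Condition on $\mathcal H$. For each rounded tuple, apply Lemma 2 to the self-adjoint dilation
$$\begin{pmatrix}0&\mathcal L\\\mathcal L^*&0\end{pmatrix}.$$
Each block of $\mathcal L$ contains $\tilde A$ or $\tilde A^T$ once, between matrices of bounded norm. Hence $\sigma\le C_\ell$ and $v\le C_\ell/\sqrt m$. By (16), the free spectrum avoids the interval $(-1/C_0,1/C_0)$.

Take $u^2=C_\ell\,m\epsilon\log(1/\epsilon)+\sqrt m$ and apply a union bound. For small $\epsilon$, w.h.p. every rounded tuple satisfies
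$$\|\mathcal L^{-1}\|^{-1}\ge\frac1{C_0}-C_\ell\sqrt{\epsilon\log(1/\epsilon)}-o(1)\ge\frac1{2C_0}.$$

The blocks of $\mathcal L^{-1}$ are the partial products of the $\mathcal J_k$, so each such product has norm at most $2C_0$. If $Y^k=\mathcal J_kY^{k-1}$ for all $k\ge2$, then
$$(2\ell+1)\|Y^{2\ell+1}\|^2\le(2C_0)^2\sum_k\|Y^k\|^2\le(2C_0)^4\|Y^1\|^2 .$$
The full product thus has norm at most $1/4$. Undoing the rounding and the approximation in (11) costs $C_\ell\sqrt\epsilon$. We can therefore fix $\epsilon$ so that, for every large $T$, w.h.p.,
$$\|\mathcal T'(\xi_\ell)\cdots\mathcal T'(\xi_1)\|\le\tfrac12\quad\text{for all }\xi_1,\dots,\xi_\ell\text{ within }\epsilon\text{ of }\xi^{2T-1}.\tag{20}$$

By Lemma 4 and (10), w.h.p. $\|\mathcal T\xi^{2T-1}-\xi^{2T-1}\|\le\delta'_T$ for some numbers $\delta'_T\to0$. Since $\mathcal T$ is Lipschitz, there is a radius $\epsilon_2>0$, independent of large $T$, such that orbits starting in the $\epsilon_2$-ball around $\xi^{2T-1}$ stay in the $\epsilon$-ball for $\ell$ iterations. By (20), $\mathcal T^\ell$ is a $\frac12$-contraction on the $\epsilon_2$-ball. For large $T$, it maps that ball into itself.

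Its unique fixed point $\xi_*$ is within $C\delta'_T$ of the center. The point $\mathcal T\xi_*$ also lies in the ball and is fixed by $\mathcal T^\ell$, so $\mathcal T\xi_*=\xi_*$. This proves (a).

For (b), let $j$ be a multiple of $2\ell$. If $\chi^j$ and $\bar\chi^j$ are in the $\epsilon_2$-ball, then
$$\|\chi^{j+2\ell}-\bar\chi^{j+2\ell}\|\le\tfrac12\|\chi^j-\bar\chi^j\|+C\sum_{i=j+1}^{j+2\ell}d_i .$$
If $\epsilon_1$ is a small enough multiple of $\epsilon_2$, comparison with $\xi_*$ shows inductively that both sequences remain in that ball at these times. Iterating the inequality, and using the Lipschitz bound at intermediate steps, proves (b). ∎

## Appendix E: BP as a Perturbation of GAMP

Assume (B). For standard BP, let $(\hat g_{i\to j},w_{i\to j})$ and $(\hat g_i,w_i)$ be the first two derivatives at zero of $\log L_{i\to j}$ and $\log L_i$. Define $r_j$ and $\hat\gamma_j$ by (2). For either form of BP, put $\xi^0=0$, $\hat g(0)=0$ and
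$$\xi^{2t-1}=\big(\hat x(t),\hat g(t-1),\langle v(t)\rangle,\langle v(t)\rangle\big),\qquad\xi^{2t}=\big(\hat g(t),\hat x(t),\langle w(t)\rangle,-\langle w(t)\rangle\big).$$

Given a test function $\psi$, with $h$ as in (6), define
$$\Psi_k(\xi)=\begin{cases}n^{-1}\sum_j\psi\big(x_j,s_j,F_k(h_j,a),\partial_hF_k(h_j,a)\big),&k\text{ odd},\\ m^{-1}\sum_i\psi(z_i,h_i,b),&k\text{ even}.\end{cases}$$
Let $\omega^k$ be the corresponding empirical average in Theorem 1(a). For the two GAMP algorithms, $\omega^k=\Psi_k(\xi^{k-1})$ exactly.

**Lemma 6.** *Let $\mathcal T_k$ and $\Psi_k$ be the maps of GAMP. Under Assumption 2, both forms of BP satisfy*
$$\sup_k\|\xi^k-\mathcal T_k\xi^{k-1}\|=o(1),\qquad\sup_k|\omega^k-\Psi_k(\xi^{k-1})|=o(1).$$
*For Gaussian $A$, the first supremum is w.h.p. at most $Cn^{-1/2}$.*

*Proof:* We first establish the following relations, with deterministic constants independent of $t$:
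$$\begin{aligned}\hat g_{i\to j}(t)&=\hat g_i(t)-A_{ij}w_i(t)\hat x_j(t)+O(A_{ij}^2),&w_{i\to j}&=w_i+O(|A_{ij}|),\\ \hat x_{i\leftarrow j}(t)&=\hat x_j(t)-A_{ij}v_j(t)\hat g_i(t-1)+O(A_{ij}^2),&v_{i\leftarrow j}&=v_j+O(|A_{ij}|),\end{aligned}\tag{21}$$
$$\begin{aligned}(\hat g_i,w_i)&=(g,g_p)(y_i,p_i,\tau_i)+O\Big(\sum_j|A_{ij}|^3\Big),\\(\hat x_j,v_j)(t+1)&=(f,f_r)(r_j,\hat\gamma_j)+O\Big(\sum_i|A_{ij}|^3\Big).\end{aligned}\tag{22}$$
The quantities $\hat x,v,\hat g,w$ are all bounded, so these relations are trivial when they involve an entry with $|A_{ij}|>1$. For relaxed BP, (22) is exact and (21) is Taylor's formula.

For standard BP, every mixture $L$ of translates of $p(y_i|\cdot)$ satisfies $|L^{(k)}|\le C_kL$. With $X\sim\nu_{i\leftarrow j}$, the functions
$$(u,\alpha)\mapsto\log\mathbf EL_{i\to j}(u+\alpha X),\qquad\alpha\mapsto\frac{\mathbf E\,X^kL_{i\to j}(\alpha X)}{\mathbf EL_{i\to j}(\alpha X)}$$
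therefore have bounded derivatives. They give the edge quantities at $\alpha=0$ and the node quantities at $\alpha=A_{ij}$. Expanding in $\alpha$ proves (21).

The log density of $\nu_j(t+1)$ relative to the prior is, up to a constant, $r_jx-\hat\gamma_jx^2/2+O(\sum_i|A_{ij}|^3)$. This proves the second line of (22).

For the first line, replace the variables $X_j$ in $L_i$, one at a time, by Gaussian variables $X'_j$ with the same mean and variance. Let $L$ be the likelihood averaged over the other variables. Then $e^{-C|u|}\le L(u)/L(0)\le e^{C|u|}$. For $|\alpha|\le1$ and $k\le2$, Taylor's formula gives
$$|\mathbf EL^{(k)}(\alpha X_j)-\mathbf EL^{(k)}(\alpha X'_j)|\le C|\alpha|^3L(0).$$
For $k=0$, both expectations are at least $cL(0)$. Each replacement thus changes the first two logarithmic derivatives by $O(|A_{ij}|^3)$. This proves (22).

Let $A^{(2)}=(A_{ij}^2)$. Substituting (21) into (1) and (2) gives
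$$\tau=A^{(2)}v,\qquad p=A\hat x-\hat g(t-1)\cdot A^{(2)}v,$$
$$\hat\gamma=-A^{(2)T}w,\qquad r=A^T\hat g-\hat x\cdot A^{(2)T}w .$$
The products marked by a dot are componentwise. The error in each coordinate is at most a constant times the corresponding row or column sum of $|A_{ij}|^3$.

Put $\Delta=A^{(2)}-\mathbf 1\mathbf 1^T/m$. The mean absolute differences between these fields and the values $h,a,b$ in (6) are at most a constant times
$$\frac1m\sum_{i,j}|A_{ij}|^3+\frac1m\max_{u\in\{\pm1\}^m,\ u'\in\{\pm1\}^n}u^T\Delta u'.\tag{23}$$
Since the update and test functions are bounded and Lipschitz, the first assertion follows once (23) is shown to be $o(1)$.

Its first term is $o(1)$ by Assumption 2. For the second, fix $\eta\in(0,1)$. The centered variables $A_{ij}^21\{|A_{ij}|\le\eta\}$ are bounded by $\eta^2$ and have variance at most $\eta^2/m$. Bernstein's inequality and a union bound over $2^{m+n}$ sign patterns show that they contribute at most $C\eta$ w.h.p. The remainder contributes at most $2(\eta m)^{-1}\sum\mathbf E|A_{ij}|^3\to0$ in expectation. Since $\eta$ is arbitrary, (23) is $o(1)$. In particular,
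$$\sum_{i,j}A_{ij}^2\le2n\quad\text{w.h.p.}\tag{24}$$

For Gaussian $A$, all row and column sums of $|A_{ij}|^3$ are w.h.p. $O(n^{-1/2})$. Also $\|\Delta\|=O(n^{-1/2})$ w.h.p., by the standard norm bound for the matrix $m\Delta$, whose entries are i.i.d. and centered with finite fourth moment. The errors in the fields then have norm $O(n^{-1/2})$, which proves the last assertion. ∎

## Appendix F: Proof of Theorem 2

Apply Lemma 5(b) with $\chi^j=\xi^{2T-1+j}$ and $\bar\chi^0=\xi_*$. For GAMP, the defects vanish. For stabilized GAMP, the defects at iteration $t$ are $O(|\mu_t-\mu_*|+|\gamma_t-\gamma_*|)$ as long as the states stay near the orbit of $\xi_*$. For large $T$, they do stay near it, by induction. These defects decay geometrically because $\lambda<1$. Fixing one large $T$ proves (b).

The same bound shows that, w.h.p., every later state is within $\delta''_T$ of $\xi^{2T-1}$ or $\xi^{2T}$, according to parity, where $\delta''_T\to0$. The averages and squared errors in (a) are Lipschitz functions of the state there. Lemma 4 controls them up to step $2T+1$, and their SE values converge as $t\to\infty$. Letting $n\to\infty$ and then $T\to\infty$ proves (a).

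For (c), fix one large $T$. Lemma 6 and the Lipschitz property show that the BP and GAMP states differ by $O(n^{-1/2})$ up to step $2T-1$. Lemma 5(b), with $\chi$ the BP trajectory and $\bar\chi$ the GAMP trajectory, extends the bound to all later steps. ∎

## Appendix G: Proof of Theorem 1

A sparse matrix need not have bounded norm, so the proof of Lemma 5 does not apply to it. Instead, we express a departure from SE as a low-cost point of a finite optimization problem. We then show that the value of this problem is universal.

By uniform approximation, we may assume that $\psi$ has bounded derivatives of all orders. Fix a box of states, bounded in each coordinate, that contains every state the algorithm can produce. Require $a\ge0$ in the states to which an output step is applied. Let $\psi_k$ be the SE prediction of $\omega^k$. It converges along odd $k$ and along even $k$.

### A. A Finite Optimization Problem

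A *configuration* consists of two blocks of states in the box,
$$\chi^0=0,\ \chi^1,\dots,\chi^{2T-1}\qquad\text{and}\qquad\tilde\chi^0,\dots,\tilde\chi^N,$$
together with a number $\omega^k$ or $\tilde\omega^j$ in $[-\|\psi\|_\infty,\|\psi\|_\infty]$ for each step. Put
$$d_k^2=\|\chi^k-\mathcal T_k\chi^{k-1}\|^2+|\omega^k-\Psi_k(\chi^{k-1})|^2 .$$
Define $\tilde d_j$ in the same way for the second block, using the limiting maps and starting with an output step. The *cost* of the configuration is
$$\mathcal C=\eta_1^{-2}\sum_{k=1}^{2T-1}d_k^2+\eta_2^{-2}\sum_{j=1}^N\tilde d_j^{\,2}.$$

Fix $\delta>0$. Call a configuration *bad* if either of the following holds:

1. $|\omega^k-\psi_k|\ge\delta$ for some $k\le2T-1$.
2. $\|\tilde\chi^0-\chi^{2T-1}\|\le\epsilon$, and either $\|\tilde\chi^N-\chi^{2T-1}\|\ge\epsilon$ or some $\tilde\omega^j$ differs by at least $\delta$ from the corresponding limit of $\psi_k$.

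The bad set does not depend on $A$, $x$, $s$ or $y$. Choose the parameters in the following order:

- $N$ is even, with $Ce^{-cN}\le1/8$ for the constants of Lemma 5.
- $\epsilon$ is a small multiple of $\min(\delta,\epsilon_1)$, and $\eta_2$ is a small multiple of $\epsilon$.
- $T$ is so large that $\delta_T\le\epsilon/100$. For $k\ge2T$, we also require that $\psi_k$ be within $\delta/8$ of its limit, and that $(\mathcal T_k,\Psi_k)$ be within $\eta_2/(10\sqrt N)$ of its limit on the box. Under (B), the last bound is uniform in $A$.
- $\eta_1$ is small, depending on all of the above.

*For Gaussian $A$, w.h.p. every configuration within $\epsilon/100$ of the bad set has $\mathcal C>1$.*

To see this, suppose that $\mathcal C\le1$. By the Lipschitz property and the choice of $\eta_1$, the first block is within $\epsilon/100$ of the true trajectory. Lemma 4 then excludes being near a configuration of the first type.

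If the configuration is near one of the second type, then $\|\tilde\chi^0-\xi_*\|\le2\epsilon$. Lemma 5(b) gives
$$\|\tilde\chi^N-\xi_*\|\le\epsilon/4+C\eta_2\le\epsilon/2 .$$
It also keeps the whole second block within $C\epsilon$ of $\xi^{2T-1}$ and $\xi^{2T}$. Each $\tilde\omega^j$ is therefore within $C\epsilon+\delta/8+o(1)\le\delta/2$ of its limit. Both alternatives in the second type are excluded, which proves the claim.

### B. Universality of the Minimum Cost

Put a grid of mesh $\kappa$ on every coordinate. Round a given configuration to the grid randomly, independently in each coordinate and without bias. If $e$ is the rounding error of one of its vectors, then (24) gives
$$\mathbf E\|A_ke\|^2\le\frac{\kappa^2}m\sum_{i,j}A_{ij}^2\le C\kappa^2 .$$
Hence some rounding changes $\sqrt{\mathcal C}$ by $O(\kappa)$. From here on, constants may depend on the parameters already fixed. Choose $\kappa$ so that this change is at most $1/5$ and the configuration moves by at most $\epsilon/100$.

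Let $\mathcal G$ be the set of grid points within $\epsilon/100$ of the bad set. We may assume that it is nonempty. Since $\log|\mathcal G|\le Cm$, there is a constant $R$ such that
$$\Lambda(A,y)=-\frac1{Rm}\log\sum_{\mathcal G}e^{-Rm\,\mathcal C}\qquad\text{satisfies}\qquad\Lambda\le\min_{\mathcal G}\mathcal C\le\Lambda+\tfrac14 .$$
For Gaussian $A$, it follows that $\Lambda\ge3/4$ w.h.p.

Condition on $(x,s)$. With $y$ fixed, the entry $A_{ij}$ enters one coordinate of each field $h$ and one coordinate of $z$, always with a bounded coefficient. The first three derivatives of $m\mathcal C$ in $A_{ij}$ are therefore bounded, and those of $\Lambda$ are $O(1/m)$. Likewise, changing one $y_i$ changes $\Lambda$ by $O(1/m)$.

The first three derivatives of $\bar\Lambda(A)=\mathbf E(\Lambda|A,x,s)$ in $A_{ij}$ are also $O(1/m)$. Indeed, the only additional dependence on $A_{ij}$ is through $p(y_i|z_i)$. Terms in which $\Lambda$ is differentiated are controlled by (B). In the remaining term, $\int\partial_z^kp(y_i|z_i)\,dy_i=0$, so only the oscillation of $\Lambda$ in $y_i$ contributes.

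Now replace the entries of $A$ by those of a Gaussian matrix $A^{\rm G}$, one at a time. The first two moments agree, so Taylor's formula gives
$$|\mathbf E\bar\Lambda(A)-\mathbf E\bar\Lambda(A^{\rm G})|\le\frac Cm\sum_{i,j}\big(\mathbf E|A_{ij}|^3+m^{-3/2}\big)\to0 .$$
The Efron-Stein inequality, applied first to $y$ given $A$ and then to $\bar\Lambda(A)$, gives $\mathrm{var}(\Lambda|x,s)=O(1/m)$ in both models. These bounds are uniform in $(x,s)$.

Consequently, $\Lambda\ge1/2$ w.h.p. under Assumption 2. Undoing the rounding, we conclude that w.h.p.
$$\mathcal C\ge\tfrac14\quad\text{for every bad configuration.}\tag{25}$$

### C. Induction over Blocks

Form a configuration from the actual trajectory. Use steps $0,\dots,2T-1$ as the first block, and use the $N$ steps starting from $\xi^{2T-1+qN}$ as the second.

By the choice of $T$, and by Lemma 6 in the case of BP, its cost is at most $1/100+o(1)$, uniformly over $q\ge0$. By (25), w.h.p. none of these configurations is bad.

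For $q=0$, the second block starts at $\xi^{2T-1}$. By induction on $q$, every block starts within $\epsilon$ of $\xi^{2T-1}$, and all of its averages are within $\delta$ of their limits. Hence $\sup_k|\omega^k-\psi_k|\le2\delta$ w.h.p. This proves (a). Part (b) follows because $x_j$ and $\hat x_j(t)$ are bounded. ∎

## Appendix H: Proof of Theorem 3

*(a)* The map $\Gamma\circ M$ is nondecreasing and positive at zero, and $\gamma_*$ is its smallest fixed point. Its graph therefore lies above the diagonal on $[0,\gamma_*)$, so $\lambda\le1$.

Under the stated scaling, $\Gamma$ does not depend on $\beta$, and $M(\gamma)=M_0(\gamma/\beta)$ for a fixed function $M_0$. Put $b(u)=\Gamma(M_0(u))/u$. At $u=\gamma_*/\beta$, we have $b(u)=\beta$ and $b'(u)=\beta(\lambda-1)/u$. Thus $\lambda=1$ only when $\beta$ is a critical value of the $C^1$ function $b$. By Sard's theorem, these values form a null set.

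*(b)* Under (B), $J_{\rm out}=O(1)$, while $J_{\rm in}$ and $\lambda$ are $O(\beta)$.

*(c)* The rows of $J_{\rm out}/\gamma_*^2$ are $(0,0,-1)$, $(-2,1,-2)$ and $(0,0,-1)$. Its range is spanned by $e=(1,1,1)^T$ and $e'=(0,1,0)^T$. Lemma 1 and (5) give
$$J_{\rm in}e=[f_r^2](1,1,-1)^T,\qquad J_{\rm in}e'=\big(\tfrac12[ff_{rr}],\,[f_r^2+ff_{rr}],\,\tfrac12[f_{rrr}]\big)^T.$$
Hence $J_{\rm out}J_{\rm in}e=\lambda e$, and $J_{\rm out}J_{\rm in}e'$ equals $\gamma_*^2[f_r^2-\frac12f_{rrr}]e'$ plus a multiple of $e$. The claim follows because $J$ and $J_{\rm out}J_{\rm in}$ have the same eigenvalues.

*(d)* Let $A_{ij}=\pm m^{-1/2}$ with equal probability. Let $y\in\{0,1\}$, with $p(1|z)=(2+\cos z)/4$. Put $I=1/(4e-1)$ and $\beta=2I$. Let $x=\pm\sqrt{10/\beta}$ with probability $1/20$ each, and let $x=0$ otherwise. Then $\rho=1$ and $\mathrm{var}(x^2)=9/\beta^2$.

By symmetry, all mean messages vanish, $\gamma_t=0$ and $\mu_t=1$. Direct calculation from $Z(1,p,\tau)=(2+e^{-\tau/2}\cos p)/4$ gives $[g_p^2]=I$ and $[g_{p\tau}]=-I/2$. Therefore $\lambda=I/\beta=1/2$.

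Write $V(\gamma)=f_r(0,\gamma)$ and $w_c(\tau)=g_p(c,0,\tau)$. Let $\pi_c$ be the fraction of outputs equal to $c$, which converges to $Z(c,0,1)$. In relaxed BP, $\tau_{i\to j}(t)$ depends only on $c=y_i$. It starts from $(n-1)V(0)/m$ and satisfies
$$\tau_c(t+1)=\frac{n-1}m\,V\Big(-\sum_{c'}\pi_{c'}w_{c'}(\tau_{c'}(t))+\frac{w_c(\tau_c(t))}m\Big).$$
For small $\delta$ and large $n$, on the $\delta$-neighborhood of $(1,1)$, both rows of the Jacobian of this map are w.h.p. as close as we wish to a fixed vector $(k_0,k_1)$. Since $V'(0)=-\mathrm{var}(x^2)/2$,
$$k_0+k_1=-\beta V'(0)[g_{p\tau}]=-\tfrac14\beta I\,\mathrm{var}(x^2)=-\tfrac98 .$$

Let $\Delta_c(t)=\tau_c(t+1)-\tau_c(t)$. Choose $\eta$ small, and then $\delta$ small. While the iterates remain in the neighborhood, the mean value theorem shows that the cone $|\Delta_1-\Delta_0|\le\eta|\Delta_0|$ is preserved, and that $|\Delta_0(t+1)|\ge1.1|\Delta_0(t)|$ in this cone.

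Initially, $\Delta_1(1)-\Delta_0(1)=O(1/m)$. Since $w_0-w_1$ and $V'$ are bounded away from zero on the relevant range,
$$m|\Delta_0(1)|\ge c\,|m\pi_1-m_0|-C$$
for a deterministic number $m_0$. Given $x$, the count $m\pi_1$ is binomial with success probability in $[1/4,3/4]$. Thus $m|\Delta_0(1)|\to\infty$ in probability.

So, w.h.p., the first increment lies in the cone and exceeds $1/m$ in size. The iterates then leave the neighborhood within $O(\log n)$ iterations. Since $\tau_i=n\tau_{y_i}/(n-1)$ and $\pi_0,\pi_1\ge1/5$ w.h.p., the second limit in Theorem 1(a) fails for $\psi=\min(1,|\tau-1|)$. The proof for GAMP is the same, with a single variance and no cone. ∎
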